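\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\bm{\eta}}
\newcommand{\emin}{\eta_{\min}}

\begin{document}

\title{Capacity of flexible entanglement-distribution networks \\ with an arbitrary central source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broadband photon source and a wavelength selective switch can supply secret keys to every pair of users in a network. Existing designs optimize the way photon pairs are shared out, and leave open how much could be gained from a better source or protocol. Here, we determine the capacity region of this architecture over all source states, for any number of users and any link transmissivities $\eta_u$. With $d$-level photons and protocols run link by link, key rates $r_{uv}$ per emitted photon are achievable if and only if $\sum_{u<v}r_{uv}/(\eta_u\eta_v)\le\frac12\log_2 d$. For equal losses, the region is unchanged even if all users cooperate. This lowers the network bound that was available for arbitrary sources by a factor $\eta$, and makes it tight: flexible-grid distribution of Bell pairs, with bandwidth inversely proportional to $\eta_u\eta_v$, is optimal. For arbitrary multimode light we obtain the capacity region to leading order at low brightness, and within a factor $5.5$ at high loss and unlimited brightness. These results fix the number of users that a given bandwidth can serve.
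\end{abstract}

\maketitle

\noindent{\large\textbf{Introduction}}\\
Entanglement allows the users of a network to establish secret keys without trusting the infrastructure that connects them. An economical way to provide it is to place one source at a central node and to send a conjugate pair of frequency channels to each pair of users~\cite{Wengerowsky}. With a wavelength selective switch (WSS), the width of each channel can follow the needs of its link~\cite{Lingaraju}. Appas \emph{et al.}~\cite{Appas} combined a WSS with a broadband AlGaAs chip to connect up to 8 users, and leveled the rates of an unbalanced 5-user network by widening the channels of its distant user. They identified the quadratic growth of the required bandwidth with the number of users as a central obstacle to scaling.

Much has since been learned about this architecture. Beam splitters have brought it to 40 users~\cite{Joshi,Liu}, spectrum allocation has been studied as an optimization problem~\cite{Alnas,Bali,Goisman}, and exact channel counts are known for passive routing~\cite{Panwar}. All these works take the emitted light to consist of photon pairs. A source could also emit graph states, loss-correcting codes or bright non-Gaussian light. Particular multipartite states have been compared in lossy stars~\cite{Oleynik}, the input of a single pair of noisy qubit channels has been optimized~\cite{Masajada}, and the optimization over all central sources has been raised as an open problem for multipartite targets~\cite{Roga}. To our knowledge, the best limits valid for every source are the cut bounds of network theory~\cite{Azuma,Pirandola}. They are linear in the transmissivity $\eta$ of one fiber, whereas photon pairs give rates proportional to $\eta^2$. The gap cannot be closed by applying the repeaterless bound~\cite{TGW,PLOB} to the two fibers joined end to end, because a central source can violate that bound. By encoding both halves of an entangled state it achieves $\log_2[\eta/(1-\eta)]$ ebits per pair of modes~\cite{Wolf}, which exceeds $-\log_2(1-\eta^2)$ for $\eta>0.62$. Moreover, a central node that \emph{measures} does reach linear scaling~\cite{Lucamarini}, and bounds for such nodes~\cite{Das} concern a different resource.

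In this work, we close the gap. We prove an inequality between the key lengths of all links and the entropies received by the users, valid for any emitted state and any finite run. For photonic qudits it gives the exact capacity region, and thereby turns the bandwidth reallocation demonstrated in Ref.~\cite{Appas} into a rule that is optimal over all sources and receivers, for any network size and loss profile. We then treat arbitrary optical fields. Our tools come from the theory of squashed entanglement~\cite{CW,KW,Yang,STW}. The new step is an argument that collects both loss factors of every link at once, with no slack in the constant. The work is entirely theoretical.\\

\noindent{\large\textbf{Results}}\\
\noindent\textbf{Network model.}
A source is connected to each of $N$ users by a fiber of transmissivity $\eta_u\in(0,1]$. During a run it launches $n$ carriers, of which $n_u$ go to user $u$. The carriers are counted over the whole spectrum and the whole run, so that any schedule of the WSS amounts to a choice of the $n_u$. Their joint state is arbitrary and may be entangled across users, frequencies and times. After emission the source takes no further part. We consider two kinds of carrier.

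(Q) A \emph{slot} holds one photon with $d$ levels; $d=2$ describes polarization. Each slot independently arrives intact with probability $\eta_u$, and is otherwise found empty.

(B) A \emph{mode} is a bosonic mode sent through a pure-loss channel of transmissivity $\eta_u$. The total mean photon number is at most $n\bar n$.

We write $B_u$ for the system received by user $u$, and $B_S$ for those of a set $S$ of users. The users may have quantum memories and perform any local operation, so that noisy receivers are included in our upper bounds. They may talk publicly for any finite number of rounds, with finite message alphabets. We say that keys of lengths $\ell_{uv}$, for $u,v\in S$, are \emph{$\varepsilon$-distillable within $S$} if the users in $S$ alone can produce them to trace distance $\varepsilon$ from ideal keys. Ideal keys are uniform, mutually independent, identical at both ends, and independent of the discussion and of a purification of $B_S$. Giving the purification to the eavesdropper expresses that the source is not trusted.

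We call the sets $\{u:\eta_u\le s\}$ \emph{level sets}, and say that the lengths $(\ell_{uv})$ are \emph{$\varepsilon$-achievable} if they are $\varepsilon$-distillable within every level set. In other words, a link may be helped by any user who is no better connected than its better end. This covers three situations:
\begin{enumerate}
\item[(i)] any losses, with each key extracted by its two end users (\emph{link-by-link} protocols, as in the experiments above);
\item[(ii)] equal losses, with unrestricted cooperation, including entanglement swapping and key relaying;
\item[(iii)] equal losses except for one more distant user, as in the unbalanced network of Ref.~\cite{Appas}, again with unrestricted cooperation.
\end{enumerate}
We show below that the condition cannot be dropped. Rates $r_{uv}$ are achievable if $\ell_{uv}/n\to r_{uv}$ along a sequence of runs with $n\to\infty$ and $\varepsilon\to0$. Logarithms are in base 2, and $g(x)=(1+x)\log(1+x)-x\log x$.\\

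\noindent\textbf{Key lengths for an arbitrary source.}
Let $H_u$ be the von Neumann entropy of $B_u$, conditioned in model (Q) on which slots arrived. Let $\emin=\min_u\eta_u$, $\ell=\sum_{u<v}\ell_{uv}$ and
\begin{equation}\label{eq:delta}
\delta=8\varepsilon\ell+(2N+2)g(\varepsilon).
\end{equation}

\begin{theorem}\label{th:main}
In both models and for every emitted state, $\varepsilon$-achievable key lengths satisfy
\begin{equation}\label{eq:main}
\sum_{u<v}\frac{2\ell_{uv}}{\eta_u\eta_v}\le\sum_u\frac{H_u}{\eta_u}+\frac{N\delta}{\emin^2}.
\end{equation}
\end{theorem}

The proof is given in the Methods. Since $\ell$ is at most half of the left-hand side, the last term does not affect rates as $\varepsilon\to0$. The bound also applies to the distribution of ebits, which yield keys when measured.

The origin of the two loss factors is as follows. The light lost on the way to user $u$ contains roughly $1/\eta_u-1$ further portions, each statistically identical to the received one. A link therefore has about $1/(\eta_u\eta_v)$ equivalent pairs of portions. Each pair would yield the same key, and by monogamy~\cite{KW} all of them draw on the entropy of a single emission. The difficulty is to make this count exact when the $1/\eta_u$ are different and are not integers.\\

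\noindent\textbf{Capacity region and optimal bandwidth allocation.}
For photonic qudits, Eq.~\eqref{eq:main} is tight.

\begin{corollary}\label{co:q}
In model (Q), nonnegative rates are achievable if and only if
\begin{equation}\label{eq:region}
\sum_{u<v}\frac{r_{uv}}{\eta_u\eta_v}\le\frac12\log d .
\end{equation}
\end{corollary}

\begin{proof}
On average $\eta_un_u$ slots reach user $u$, so $H_u\le\eta_un_u\log d$, and Theorem~\ref{th:main} gives Eq.~\eqref{eq:region}. Conversely, assign to link $uv$ a fraction
\begin{equation}\label{eq:alloc}
w_{uv}=\frac{2r_{uv}}{\eta_u\eta_v\log d}
\end{equation}
of the slots. These fractions sum to at most 1. Fill the slots with pairs in the state $d^{-1/2}\sum_j|jj\rangle$. The two users announce which slots arrived and measure the complete pairs in the basis $\{|j\rangle\}$. Each such pair is pure and gives $\log d$ secret bits. By the law of large numbers there are $\eta_u\eta_vw_{uv}n/2-o(n)$ of them with probability tending to 1.
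\end{proof}

For $d=2$, users who must also verify the source obtain the same asymptotic rate from the BBM92 protocol~\cite{BBM} with biased basis choice~\cite{LCA}. No quantum memory is needed.

The largest rate that can be guaranteed to all links at once is therefore
\begin{equation}\label{eq:fair}
r^\star=\frac{\log d}{\big(\sum_u\eta_u^{-1}\big)^2-\sum_u\eta_u^{-2}},
\end{equation}
and it is reached with $w_{uv}\propto1/(\eta_u\eta_v)$. For equal losses,
\begin{equation}\label{eq:equal}
r^\star=\frac{\eta^2\log d}{N(N-1)} .
\end{equation}
By comparison, the cut bound limits the total key of user $u$ to $\eta n_u\log d$ bits~\cite{PLOB,Pirandola}, which gives Eq.~\eqref{eq:equal} with $\eta$ in place of $\eta^2$. At 20~dB of loss per user it is 100 times too large. A source delivering $W$ slots per second can thus offer $R$ bits per second to every link exactly when $N(N-1)\le\eta^2W\log d/R$. Splitters can reduce the number of channels, but neither they nor multipartite states can relax this quadratic law.

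As an illustration, take the 5-user geometry of Ref.~\cite{Appas}, and suppose that the only imbalance is the 25~km spool, with loss 5.5~dB, a factor $3.55$. The optimum gives $17.6\%$ of the slots to each of the four long links and $4.95\%$ to each of the six short ones. The worst link then gains a factor $1.76$ over a uniform grid. By case (iii), no other state of the same slots and no cooperation among the users does better. In the Methods we show that this remains true if the source adapts its emission to messages from the users.

Help from better-connected users is a different matter. Let one user have transmissivity $\alpha$ and two others $\beta<\alpha/2$. If the first stores photons and swaps entanglement, a pair between the other two costs $4/(\alpha\beta)$ slots on average. This is less than the $2/\beta^2$ required by Eq.~\eqref{eq:region}. The nearby user then acts as a quantum repeater, which is what the level-set condition excludes.\\

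\noindent\textbf{Arbitrary light at low and high brightness.}
We now let the source emit any state of the field, and count rates per mode.

\begin{corollary}\label{co:b}
In model (B), achievable rates satisfy
\begin{equation}\label{eq:bos}
\sum_{u<v}\frac{2r_{uv}}{\eta_u\eta_v}\le\frac{g(\emin\bar n)}{\emin}.
\end{equation}
All rates for which the left-hand side is at most $(\log d)/d$, for some integer $d\ge1/\bar n$, are achievable. For fixed transmissivities and $\bar n\to0$, both limits equal $[1+o(1)]\,\bar n\log(1/\bar n)$.
\end{corollary}

\begin{proof}
If the modes sent to user $u$ carry $\bar n_u$ photons on average, then $H_u\le n_ug(\eta_u\bar n_u)$, since thermal states maximize entropy. The function $g$ is increasing and concave with $g(0)=0$. Hence
\[
\sum_u\frac{H_u}{\eta_u}\le\sum_u\frac{n_ug(\emin\bar n_u)}{\emin}\le\frac{n\,g(\emin\bar n)}{\emin}.
\]
For achievability, one photon in $d$ modes forms a slot of model (Q) with $1/d$ photons per mode. The last statement follows with $d=\lceil1/\bar n\rceil$.
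\end{proof}

Low brightness is the regime of integrated sources. The $10^7$ pairs per second reported in Ref.~\cite{Appas}, spread over 60~nm and two polarizations, correspond to $\bar n$ of order $10^{-6}$. For $\bar n=10^{-6}$ and $\emin=10^{-2}$, the two limits are $28.0$ and $19.9$ bits per emitted photon. Polarization encoding gives at most 1 on the same scale. At a fixed photon flux, the remaining room for improvement thus lies mostly in the dimension of the encoding.

The right-hand side of Eq.~\eqref{eq:bos} diverges with $\bar n$, so it does not settle whether very bright light could change the scaling with loss. A second bound shows that it cannot.

\begin{theorem}\label{th:bright}
In model (B), let $\eta_{\max}=\max_u\eta_u<1$. In cases (i) and (ii), and for any finite energies, achievable rates satisfy
\begin{equation}\label{eq:bright}
\sum_{u<v}\frac{2r_{uv}}{\eta_u\eta_v}\le\frac{1}{\eta_{\max}(1-\eta_{\max})}\log\frac{1+\eta_{\max}}{1-\eta_{\max}} .
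\end{equation}
\end{theorem}

At high loss the right-hand side tends to $2/\ln2\approx2.89$, while photonic qutrits achieve $(\log3)/3\approx0.53$. The capacity region is then known within a factor $5.5$. In particular, an emitting central node has no analogue of the twin-field scaling~\cite{Lucamarini}.\\

\noindent{\large\textbf{Discussion}}\\
We have determined what a fully connected network fed by one central source can deliver. For photonic qudits the answer is the simplex of Eq.~\eqref{eq:region}, and each of its points is reached by Bell pairs and a suitable division of the bandwidth. Earlier allocation results were optimal among arrangements of photon pairs. Ours is optimal among all emitted states and all receivers. For general optical fields, the same dependence on loss and on the number of users persists at every brightness.

These are capacity results, and they do not raise any measured rate. Attaining them requires deterministic pairs, channels limited by loss alone, and a grid that is fine enough or is reconfigured in time. With probabilistic sources, dark counts and timing jitter, the upper bounds still hold but are generally not reached, and hardware models such as those of Refs.~\cite{Alnas,Panwar} remain necessary.

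Two questions are left open. The first is the exact constant at unlimited brightness and high loss, which lies between $0.53$ and $2.89$. The second is the capacity region when well-connected users may serve as repeaters for several distant ones.\\

\noindent{\large\textbf{Methods}}\\
\noindent\textbf{Entropy as a function of transmissivity.}
For $x\in[0,1]^N$, let $F(x)$ be the joint entropy of the light that would be received if the transmissivities were $x_u$. In model (Q) we condition on which slots arrive, so that $F$ is the multilinear extension of the entropy, a standard object in submodular optimization~\cite{Calinescu}. Let $e_u$ be the unit vectors, and define, for a set $T$ of users and any function $f$,
\[
\be_T=\sum_{u\in T}\eta_ue_u,\qquad \Delta_Tf(z)=f(z+\be_T)-f(z).
\]
We write $\Delta_v$ for $\Delta_{\{v\}}$. Then $F(0)=0$, $F\ge0$ and $F(\eta_ue_u)=H_u$. The function $F$ is continuous: it is a polynomial in model (Q), and in model (B) the entropy of finitely many modes is continuous at bounded energy.

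The light sent to a user can be divided into portions of any prescribed fractions. In model (Q) we assign each slot independently to a portion and keep a classical record of the assignment. In model (B) we use beam splitters. In both cases, a union of portions has the entropy of a single portion with the summed fraction. This holds given the record in model (Q), and in model (B) because a passive unitary merges the portions and leaves vacuum behind.

This has two consequences. First, strong subadditivity applied to portions of fractions $x_u$, $s$, $s$ gives $2F(x+se_u)\ge F(x)+F(x+2se_u)$. Hence $F$ is concave in each coordinate.

Second, call $z$ \emph{admissible} for $S$ if $z$ and $z+\be_S$ both lie in $[0,1]^N$. Let $E$ consist of a portion $z_u$ of the light of every user, together with the record. For $u\in S$ we take this portion from the lost light. The state of $B_S$ is then the actual one, and
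\begin{equation}\label{eq:cond}
H(B_T|E)=\Delta_TF(z)\qquad\text{for all }T\subseteq S .
\end{equation}

\noindent\textbf{Entropic cost of secret keys.}
The next lemma is a form of the multipartite squashed-entanglement bound~\cite{Yang,STW,Wilde}. We include a proof to fix the error term.

\begin{lemma}\label{le:key}
Let keys be $\varepsilon$-distillable within $S$, and let $T_1,\dots,T_p$ partition $S$. Let $\ell_\times$ be the total length of the keys whose ends lie in different parts. For any extension $B_SE$ with finite entropies,
\begin{equation}\label{eq:tc}
\sum_jH(B_{T_j}|E)-H(B_S|E)\ge2\ell_\times-\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $E'$ purify $B_SE$. Let $X_j$ be everything held by group $T_j$, let $X=X_1\cdots X_p$, and let $X_{-j}$ be $X$ without $X_j$. We dilate all local operations so that nothing is discarded. Given the transcript $M$, the state of $XEE'$ is then pure. A message does not increase the average entropy of a subsystem that excludes its sender, nor, by purity, that of its complement. All entropies below are therefore finite.

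Conditioning on $M$ throughout, define
\begin{align*}
C&=\sum_iH(X_i|E)-H(X|E)\\
&=I(X_j{:}X_{-j}|E)+\sum_{i\ne j}H(X_i|E)-H(X_{-j}|E).
\end{align*}
Local isometries leave $C$ unchanged. When group $j$ announces a message $m$, the first term of the second line decreases by at least $I(m{:}X_{-j}|E)$, by data processing and the chain rule. The other terms together decrease by $\sum_{i\ne j}I(m{:}X_i|E)-I(m{:}X_{-j}|E)$. So $C$ never increases, and it suffices to bound its final value from below.

Let $K_j$ be the string of keys that group $j$ shares with other groups, read by a projective measurement on $X_j$. Its length is $L_j$, with $\sum_jL_j=2\ell_\times$. Write $K=K_1\cdots K_p$. By purity, this measurement raises the entropy of $X_jE$ by $H(K_j|X_{-j}E')$, which is at most $H(K_j|K_{-j})$. After the measurement, the entropy of $X_j$ given $E$ is $H(K_j|E)+H(X_j|EK_j)$. Before the measurement we therefore have
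\[
H(X_j|E)\ge H(K_j|E)-H(K_j|K_{-j})+H(X_j|EK).
\]
The global state is also pure given $K$, so that
\[
\sum_jH(X_j|EK)\ge H(X|EK)=H(E'|K)-H(E|K).
\]
Using $H(X|E)=H(E')-H(E)$ and $I(K{:}E)\ge0$, we find
\[
C\ge\sum_j\big[H(K_j|E)-H(K_j|K_{-j})\big]-I(K{:}E').
\]
For ideal keys the right-hand side equals $2\ell_\times$. The conditional entropy of a classical string of $L$ bits changes by at most $\varepsilon L+g(\varepsilon)$ between states at trace distance at most $\varepsilon$~\cite[Lemma~2]{Winter}. We apply this to the $2p$ entropies in the sum and to both terms of $I(K{:}E')=H(K)-H(K|E')$. The total error is at most $8\varepsilon\ell_\times+(2p+2)g(\varepsilon)\le\delta$.
\end{proof}

We also need the dual form, whose relation to Eq.~\eqref{eq:tc} was noted in Ref.~\cite{Davis}. Apply the lemma to the partition into single users, with $E'$ in place of $E$. Purity gives $H(B_v|E')=-H(B_v|B_{S\setminus v}E)$ and $H(B_S|E')=-H(B_S|E)$. If $\ell_S$ is the total length of the keys inside $S$, then
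\begin{equation}\label{eq:dtc}
H(B_S|E)-\sum_{v\in S}H(B_v|B_{S\setminus v}E)\ge2\ell_S-\delta .
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{th:main}.}
Define
\begin{equation}\label{eq:phi}
\varphi(x)=F(x)+\sum_{u<v}\frac{2\ell_{uv}}{\eta_u\eta_v}\,x_ux_v .
\end{equation}
This function is continuous and concave in each coordinate, with $\varphi(0)=0$ and $\varphi(\eta_ue_u)=H_u$. As $F\ge0$, it is enough to show that $\varphi(1,\dots,1)$ is at most the right-hand side of Eq.~\eqref{eq:main}.

For any level set $S$, any admissible $z$ and any partition $(T_j)$ of $S$, we have
\begin{align}
\Delta_S\varphi(z)&\le\sum_j\Delta_{T_j}\varphi(z)+\delta,\label{eq:A}\\
\sum_{v\in S}\Delta_v\varphi(z+\be_{S\setminus v})&\le\Delta_S\varphi(z)+\delta.\label{eq:B}
\end{align}
Indeed, the quadratic part of $\varphi$ contributes exactly $2\ell_\times$ more to the left of Eq.~\eqref{eq:A} than to the right, and $2\ell_S$ more in Eq.~\eqref{eq:B}. By Eq.~\eqref{eq:cond}, the two inequalities thus restate Eqs.~\eqref{eq:tc} and~\eqref{eq:dtc}. For the partition $\{v\}$, $S\setminus v$, Eq.~\eqref{eq:A} reads
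\begin{equation}\label{eq:cut}
\Delta_v\varphi(z+\be_{S\setminus v})\le\Delta_v\varphi(z)+\delta .
\end{equation}

\emph{Step 1: moving the base point.} Let $v\in S$ and $0\le h\le1$, with $z$ and $z'=z+h\eta_ve_v$ admissible. Concavity in the coordinate $v$ gives
\begin{align*}
\varphi(z'+\be_S)-\varphi(z+\be_S)&\le h\,\Delta_v\varphi(z+\be_{S\setminus v}),\\
\varphi(z')-\varphi(z)&\ge h\,\Delta_v\varphi(z).
\end{align*}
Subtracting and using Eq.~\eqref{eq:cut},
\begin{equation}\label{eq:mono}
\Delta_S\varphi(z')\le\Delta_S\varphi(z)+h\delta .
\end{equation}

Set $\theta=1/\emin-1$, let $V$ be the set of all users, and let $\bar S=V\setminus S$. Consider an admissible $z$ with $z_u=\eta_u$ for all $u\in\bar S$. It is reached from $\be_{\bar S}$ by raising each coordinate $v\in S$ by at most $1-\eta_v\le\theta\eta_v$. Repeated use of Eq.~\eqref{eq:mono} gives
\[
\Delta_S\varphi(z)\le\varphi(\be_V)-\varphi(\be_{\bar S})+N\theta\delta .
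\]
Now apply Eq.~\eqref{eq:A} to $V$ at the origin, partitioned into $\bar S$ and the single users of $S$. This gives $\varphi(\be_V)-\varphi(\be_{\bar S})\le\sum_{v\in S}H_v+\delta$. Together with Eq.~\eqref{eq:B}, for every such $z$,
\begin{equation}\label{eq:slope}
\sum_{v\in S}\Delta_v\varphi(z+\be_{S\setminus v})\le\sum_{v\in S}H_v+(2+N\theta)\delta .
\end{equation}

\emph{Step 2: undoing the loss.} We join $\be_V$ to $(1,\dots,1)$ by the path
\begin{equation}\label{eq:path}
x_v(t)=\max\{\eta_v,\;1-(\theta-t)\eta_v\},\qquad0\le t\le\theta .
\end{equation}
Coordinate $v$ waits at $\eta_v$ and then moves at speed $\eta_v$ for a time $1/\eta_v-1$. The lossier users start first, and all finish together. This schedule has two useful properties. The moving users $S=\{v:\eta_v\le1/(\theta+1-t)\}$ always form a level set. Also, the point $z=x(t)-\be_S$ is admissible and has $z_u=\eta_u$ outside $S$, so that Eq.~\eqref{eq:slope} applies to it.

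For $t<\theta$ and small $h>0$ we have $x(t+h)=x(t)+h\be_S$. Raise these coordinates one at a time. By concavity, raising coordinate $v$ from a point $y$ increases $\varphi$ by at most $h[\varphi(y)-\varphi(y-\eta_ve_v)]$. Each such $y$ tends to $x(t)$ as $h\to0$, so that by continuity
\[
\limsup_{h\downarrow0}\frac{\varphi(x(t+h))-\varphi(x(t))}{h}\le\sum_{v\in S}\Delta_v\varphi(z+\be_{S\setminus v}).
\]
Equation~\eqref{eq:slope} bounds this by a piecewise constant function of $t$. Since $\varphi(x(t))$ is continuous, we may integrate:
\[
\varphi(1,\dots,1)-\varphi(\be_V)\le\sum_v\Big(\frac1{\eta_v}-1\Big)H_v+\theta(2+N\theta)\delta .
\]
Finally, Eq.~\eqref{eq:A} at the origin gives $\varphi(\be_V)\le\sum_vH_v+\delta$. Adding the two inequalities and using $1+2\theta+N\theta^2\le N/\emin^2$ proves Eq.~\eqref{eq:main}.\hfill$\square$\\

\noindent\textbf{Proof of Theorem~\ref{th:bright}.}
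We combine monogamy with the symmetric splitting of the lost light introduced in Ref.~\cite{TGW}. Fix a user $u$ and set $a=(1-\eta_u)/2$ and $b=(1+\eta_u)/2$. For $y\in[0,1]^{N-1}$, let $G(y)=\Delta_uF(z)$, where $z_u=a$ and the other coordinates of $z$ are $y$. By Eq.~\eqref{eq:cond}, $G$ is an entropy of $B_u$ conditioned on portions of light. By strong subadditivity it does not increase with any coordinate of $y$.

In case (i), each key is distillable within $\{u,v\}$. Lemma~\ref{le:key} then shows that raising $y_v$ by $\eta_v$ lowers $G$ by at least $2\ell_{uv}-\delta$. This can be done $\lfloor1/\eta_v\rfloor$ times for each $v$, so that
\begin{equation}\label{eq:G}
\sum_{v\ne u}\lfloor1/\eta_v\rfloor(2\ell_{uv}-\delta)\le G(0)-G(1,\dots,1).
\end{equation}
In case (ii), we raise all the $y_v$ together and use the partition $\{u\}$, $V\setminus u$. This also implies Eq.~\eqref{eq:G}.

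The light lost by user $u$ consists of two portions of fraction $a$. The value $G(1,\dots,1)$ is the entropy of $B_u$ given one of them and all the other users' light, while $G(0)$ equals its entropy given the other portion. Weak monotonicity, $H(B|Y)+H(B|Y')\ge0$, therefore gives $G(1,\dots,1)\ge-G(0)$.

It remains to bound $G(0)=H(\rho_b)-H(\rho_a)$, where $\rho_s$ is the state of the $n_u$ modes after a transmissivity $s$. Let $\tau_s$ be the product thermal state with $s\bar n_u$ photons per mode. Then $D(\rho_s\|\tau_s)=n_ug(s\bar n_u)-H(\rho_s)$. Further loss maps $(\rho_b,\tau_b)$ to $(\rho_a,\tau_a)$, so data processing gives
\[
G(0)\le n_u\big[g(b\bar n_u)-g(a\bar n_u)\big]\le n_u\log(b/a),
\]
where we used $xg'(x)\le\log e$. Since $\lfloor1/\eta_v\rfloor\ge(1-\eta_{\max})/\eta_v$, Eq.~\eqref{eq:G} becomes
\[
(1-\eta_{\max})\sum_{v\ne u}\frac{\ell_{uv}}{\eta_v}\le n_u\log\frac{1+\eta_u}{1-\eta_u}+\frac{N\delta}{2\emin}.
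\]
Divide by $n\eta_u$, sum over $u$, and let $\varepsilon\to0$. The function $\eta^{-1}\log[(1+\eta)/(1-\eta)]$ is increasing, and Eq.~\eqref{eq:bright} follows.\hfill$\square$\\

\noindent\textbf{Random routing and feedback.}
Corollary~\ref{co:q} extends in two ways. First, the slots may be routed at random, as happens with beam splitters followed by photon counting. We add the routing to the classical record in $E$ and average $F$ over it. Equation~\eqref{eq:cond}, concavity and the bound $\sum_uH_u/\eta_u\le n\log d$ are all preserved.

Second, in cases (ii) and (iii) the source may emit in blocks, choosing each state and routing from the public discussion so far, provided that it keeps no quantum system between blocks. Given the transcript, a new block and its purification are in a product state with everything emitted earlier. The quantity $C$ of Lemma~\ref{le:key} therefore increases at each emission by exactly the average value of $C$ for that block. Equations~\eqref{eq:A} and~\eqref{eq:B} then hold for $S=V$, with $F$ replaced by the expected sum of the entropy functions of the blocks. The only other possible level set is a single user, for which they are trivial. The rest of the proof is unchanged.

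\begin{thebibliography}{99}
\bibitem{Wengerowsky} S. Wengerowsky, S. K. Joshi, F. Steinlechner, H. H\"ubel, and R. Ursin, Nature \textbf{564}, 225 (2018).
\bibitem{Lingaraju} N. B. Lingaraju \emph{et al.}, Optica \textbf{8}, 329 (2021).
\bibitem{Appas} F. Appas, F. Baboux, M. I. Amanti, A. Lema\^itre, F. Boitier, E. Diamanti, and S. Ducci, Flexible entanglement-distribution network with an AlGaAs chip for secure communications, arXiv:2102.04835 (2021).
\bibitem{Joshi} S. K. Joshi \emph{et al.}, Sci. Adv. \textbf{6}, eaba0959 (2020).
\bibitem{Liu} X. Liu \emph{et al.}, PhotoniX \textbf{3}, 2 (2022).
\bibitem{Alnas} J. Alnas, M. Alshowkan, N. S. V. Rao, N. A. Peters, and J. M. Lukens, Opt. Express \textbf{30}, 24375 (2022).
\bibitem{Bali} R. Bali \emph{et al.}, Routing and spectrum allocation in broadband quantum entanglement distribution, IEEE J. Sel. Areas Commun. (2025).
\bibitem{Goisman} Z. Goisman \emph{et al.}, Efficient routing and spectrum allocation in arbitrary flex-grid entanglement networks, arXiv:2607.15465 (2026).
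\bibitem{Panwar} E. Panwar \emph{et al.}, Exact resource laws for passive wavelength routing in entanglement networks, arXiv:2608.29911 (2026).
\bibitem{Oleynik} L. Oleynik, J. ur Rehman, S. Koudia, and S. Chatzinotas, Entanglement distribution in lossy quantum networks, arXiv:2503.24347 (2025).
\bibitem{Masajada} P. Masajada, M. Fellous-Asiani, and A. Streltsov, Optimizing entanglement distribution via noisy quantum channels, arXiv:2506.06089 (2025).
\bibitem{Roga} W. Roga, R. Ikuta, T. Horikiri, and M. Takeoka, Efficient Dicke state generation in a network of lossy channels, arXiv:2211.15138 (2022).
\bibitem{Azuma} K. Azuma, A. Mizutani, and H.-K. Lo, Nat. Commun. \textbf{7}, 13523 (2016).
\bibitem{Pirandola} S. Pirandola, Commun. Phys. \textbf{2}, 51 (2019).
\bibitem{TGW} M. Takeoka, S. Guha, and M. M. Wilde, Nat. Commun. \textbf{5}, 5235 (2014).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
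\bibitem{Wolf} M. M. Wolf, D. P\'erez-Garc\'ia, and G. Giedke, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{Lucamarini} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature \textbf{557}, 400 (2018).
\bibitem{Das} S. Das, S. B\"auml, M. Winczewski, and K. Horodecki, Phys. Rev. X \textbf{11}, 041016 (2021).
\bibitem{CW} M. Christandl and A. Winter, J. Math. Phys. \textbf{45}, 829 (2004).
\bibitem{KW} M. Koashi and A. Winter, Phys. Rev. A \textbf{69}, 022309 (2004).
\bibitem{Yang} D. Yang \emph{et al.}, IEEE Trans. Inf. Theory \textbf{55}, 3375 (2009).
\bibitem{STW} K. P. Seshadreesan, M. Takeoka, and M. M. Wilde, IEEE Trans. Inf. Theory \textbf{62}, 2849 (2016).
\bibitem{BBM} C. H. Bennett, G. Brassard, and N. D. Mermin, Phys. Rev. Lett. \textbf{68}, 557 (1992).
\bibitem{LCA} H.-K. Lo, H. F. Chau, and M. Ardehali, J. Cryptol. \textbf{18}, 133 (2005).
\bibitem{Calinescu} G. Calinescu, C. Chekuri, M. P\'al, and J. Vondr\'ak, SIAM J. Comput. \textbf{40}, 1740 (2011).
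\bibitem{Wilde} M. M. Wilde, Quantum Inf. Process. \textbf{15}, 4563 (2016).
\bibitem{Winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{Davis} N. Davis, M. E. Shirokov, and M. M. Wilde, Phys. Rev. A \textbf{97}, 062310 (2018).
\end{thebibliography}

\end{document}
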